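\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Dimension of zero weight space by finite differences]
{Dimension of zero weight space: an approach by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group of adjoint type and rank $\ell$,
let $T\subset B$ be a maximal torus and a Borel subgroup, and let $X=G/B$.
Kumar and Prasad \cite{KP} showed that the dimension of the zero weight space
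of an irreducible $G$-module is a piecewise polynomial function of the highest
weight, with explicit pieces and an explicit lattice of periods. In this note
we give a short elementary proof of their theorem.

Let $Q$ be the root lattice, $\Lambda(\R)=Q\otimes_\Z\R$, and let
$\Lambda^{++}(\R)\subset\Lambda(\R)$ be the open dominant cone. For dominant
$\lambda\in Q$, write $\mu_0(\lambda)$ for the dimension of the zero weight
space of the irreducible module with highest weight $\lambda$. Let
$\Gamma\subset Q$ be the lattice of \cite[Theorem 3.1]{KP}, which is listed in
Section \ref{sec3}.

Let $W$ be the Weyl group and $x_1,\dots,x_\ell$ the fundamental coweights. The
hyperplanes
$$H_{w,i}:=\{\lambda\in\Lambda(\R):\lambda(wx_i)=0\},\qquad
w\in W,\ 1\le i\le\ell,$$
cut $\Lambda^{++}(\R)$ into finitely many open convex cones, which we call
\emph{chambers}. By \cite{KP}, these are the GIT classes of maximal dimension
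for the action of $T$ on $X$. We do not assume this identification, and prove
the theorem for both descriptions (cf.\ Section \ref{sec5}).

\begin{theorem}[Kumar--Prasad]\label{thmA}
Let $C$ be a chamber, or a GIT class of maximal dimension, and let
$\overline C$ be its closure in $\Lambda(\R)$. For every coset
$\overline\mu\in Q/\Gamma$, there is a polynomial $f_{\overline\mu,C}$ on
$\Lambda(\R)$, with rational coefficients and of degree at most
$\dim X-\ell$, such that
$$\mu_0(\lambda)=f_{\overline\mu,C}(\lambda)\quad\text{for all }
\lambda\in\overline C\cap\overline\mu .$$
Moreover, $f_{\Gamma,C}(0)=1$.
\end{theorem}

We show that any $\dim X-\ell+1$ finite differences, with steps in
$C\cap\Gamma$, kill each term of Kostant's multiplicity formula separately.
This is a single induction on the number of roots (Proposition \ref{key}). It
rests on two facts: differencing a partition function along a root deletes
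that root, and a convex set is connected. The period, the degree bound and the
validity on the boundary of $C$ all come out of this induction. Kostant's
formula is the only result of representation theory that we use, and no
theorem on partition functions or on lattice points is quoted.

The proof in \cite{KP} expresses $\mu_0$ as an Euler characteristic on a GIT
quotient of $X$. It depends on the Borel--Weil--Bott theorem, Teleman's
quantization theorem \cite{T}, Kumar's descent theorem \cite{Ku}, and the
Riemann--Roch theorem for singular varieties (or Snapper's theorem), and the
boundary of $C$ needs a separate argument. None of these is used here. A more
general but less precise result had been obtained by Meinrenken and Sjamaar
\cite{MS} by symplectic methods.

The study of multiplicities through partition functions goes back to Kostant
\cite{Ko}; see also \cite{GLS}, and \cite{BGR} for type $A$. Szenes and Vergne
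\cite[\S1.3]{SV2} point out that, for torus invariants along a ray, the terms
of such a formula can be treated one at a time. The statement of Proposition
\ref{key} is also not new. It is a form of the theorem of Dahmen--Micchelli
\cite{DM} and Szenes--Vergne \cite{SV1} that a partition function is
quasi-polynomial on a chamber enlarged by a zonotope. That theorem contains
the main difficulty, and we therefore prove what we need of it. In \cite{SV1}
it is proved by multidimensional residues. De Concini, Procesi and Vergne
\cite{DPV} give an elementary proof, by decomposing a space of functions into
summands indexed by the subspaces spanned by the given vectors and then
locating the supports of the summands.

The argument closest to ours is that of Alexandersson \cite[Lemma 2.3]{A}. He
deletes one root at a time to show that a partition function of type $A$ is
\emph{eventually} polynomial along a ray. What we add is the argument with
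unit cubes in Proposition \ref{key}, which makes such an induction work on the
whole enlarged chamber, in every type, and which we have not seen elsewhere.
We also verify the one property of $\Gamma$ that is needed directly from the
highest root, in place of the recursive computation in \cite{Ku}.

\section{Notation}\label{sec2}

Let $R^+$ be the set of positive roots and $\rho$ their half sum, so that
$\dim X=|R^+|$. The simple roots $\alpha_1,\dots,\alpha_\ell$ are numbered as
in \cite{B}. Thus $\alpha_i(x_j)=\delta_{ij}$, and $\lambda(x_i)$ is the
coefficient of $\alpha_i$ in $\lambda$. These coefficients are positive when
$\lambda$ is dominant and nonzero. We write $\Lambda^+$ for the set of dominant
elements of $Q$, $\omega_i$ for the fundamental weights, $\widetilde\Lambda$ for
the weight lattice, $Q^\vee$ for the coroot lattice, and $Q_{\rm long}$ for the
lattice generated by the long roots.

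For a function $f$ on $Q$ and $\gamma\in Q$, put
$$(D_\gamma f)(\nu):=f(\nu+\gamma)-f(\nu).$$
These operators commute with each other and with translations.

For $\Phi\subset R^+$ and $\nu\in Q$, let $p_\Phi(\nu)$ be the number of ways
to write $\nu=\sum_{\alpha\in\Phi}k_\alpha\alpha$ with
$k_\alpha\in\Z_{\ge0}$. Separating the cases $k_\alpha>0$ and $k_\alpha=0$, we
get
\begin{equation}\label{delete}
p_\Phi(\nu)-p_\Phi(\nu-\alpha)=p_{\Phi\setminus\{\alpha\}}(\nu),
\quad\text{for }\alpha\in\Phi .
\end{equation}
The \emph{zonotope} of $\Phi$ is
$$Z_\Phi:=\Bigl\{\sum_{\alpha\in\Phi}t_\alpha\alpha:0\le t_\alpha\le1\Bigr\}.$$
We abbreviate $p=p_{R^+}$ and $Z=Z_{R^+}$. Kostant's formula \cite{Ko} states
that
\begin{equation}\label{kostant}
\mu_0(\lambda)=\sum_{w\in W}\det(w)\,p\bigl(w(\lambda+\rho)-\rho\bigr),
\quad\text{for }\lambda\in\Lambda^+ .
\end{equation}

Sums and differences of subsets of $\Lambda(\R)$ are taken elementwise; for
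instance, $C-Z=\{c-z:c\in C,\ z\in Z\}$. Any open convex cone $C$ satisfies
$\overline C+C\subset C$.

\begin{definition}
A nonempty open convex cone in $\Lambda(\R)$ is \emph{admissible} if it meets
no proper subspace spanned by a (possibly empty) set of roots.
\end{definition}

\section{The lattice $\Gamma$ and the chambers}\label{sec3}

The lattice $\Gamma$ is given in the following table. Where \cite{KP} describe
it by conditions on the integers $n_i$ in $\sum n_i\alpha_i$, we give those
conditions as well. The $\varepsilon_i$ are the usual coordinate vectors of
type $D_\ell$. The last column lists the coefficients of the highest root
$\sum c_i\alpha_i$ (cf.\ \cite[Planches I--IX]{B}).

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Type & $\Gamma$ & Conditions & $(c_1,\dots,c_\ell)$\\ \hline
$A_\ell$ & $Q$ & & $(1,\dots,1)$\\
$B_\ell$, $\ell\ge3$ & $2Q$ & & $(1,2,\dots,2)$\\
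$C_\ell$, $\ell\ge2$ & $Q_{\rm long}$ & $n_1,\dots,n_{\ell-1}$ even
 & $(2,\dots,2,1)$\\
$D_4$ & $2\widetilde\Lambda$ & $n_2,\ n_1+n_3+n_4$ even & $(1,2,1,1)$\\
$D_\ell$, $\ell\ge5$ & $\bigoplus 2\Z\varepsilon_i$
 & $n_1,\dots,n_{\ell-2},\ n_{\ell-1}+n_\ell$ even & $(1,2,\dots,2,1,1)$\\
$G_2$ & $2Q_{\rm long}$ & $6\mid n_1$;\ \ $2\mid n_2$ & $(3,2)$\\
$F_4$ & $6Q_{\rm long}$ & $6\mid n_1,n_2$;\ \ $12\mid n_3,n_4$ & $(2,3,4,2)$\\
$E_6$ & $6\widetilde\Lambda$ & & $(1,2,2,3,2,1)$\\
$E_7$ & $12\widetilde\Lambda$ & & $(2,2,3,4,3,2,1)$\\
$E_8$ & $60Q$ & & $(2,3,4,6,5,4,3,2)$
\end{tabular}
\end{center}

The second column shows that $\Gamma$ is $W$-stable. Moreover,
\begin{equation}\label{divide}
\gamma(x_i)\in c_i\Z,\quad\text{for all }\gamma\in\Gamma\text{ and all }i.
\end{equation}
Outside types $E_6$ and $E_7$, this is read off the table. In those two types,
$\Gamma\subset2Q$ and $\Gamma\subset6Q$ respectively, which settles $i\ne4$.
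For $i=4$, use that the coefficient of $\alpha_4$ in each fundamental weight is
an integer.

The next lemma is contained in the proof of \cite[Theorem 3.10]{Ku}. We give a
direct argument.

\begin{lemma}\label{lattice}
If $\Phi\subset R^+$ spans $\Lambda(\R)$, then $\Gamma\subset\Z\Phi$.
\end{lemma}

\begin{proof}
Let $h\in\bigoplus\R x_i$ be integral on $\Phi$. By duality of lattices, it
suffices to show that $h$ is integral on $\Gamma$. The simplex with vertices
$0,x_1/c_1,\dots,x_\ell/c_\ell$ is a fundamental domain for $W\ltimes Q^\vee$
\cite[Ch.~VI, \S2]{B}. So $h\in wh'+Q^\vee$ with $w\in W$ and $h'$ in the
simplex, and the positive roots integral at $h'$ again span $\Lambda(\R)$.
Every positive root maps the simplex into $[0,1]$. If it is integral at $h'$,
it is therefore constant on the smallest face containing $h'$. Hence this face
is a vertex. For $\gamma\in\Gamma$, \eqref{divide} now gives
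$\gamma(h)\equiv(w^{-1}\gamma)(h')\equiv0\pmod\Z$.
\end{proof}

\begin{lemma}\label{admissible}
For any chamber $C$ and any $w\in W$, the cone $wC$ is admissible.
\end{lemma}

\begin{proof}
Since $W$ permutes the roots, it suffices to treat $C$. Any proper subspace
spanned by roots lies in a hyperplane spanned by roots. Write this hyperplane
as the kernel of $vh$, with $v\in W$ and $h\ne0$ dominant. A root vanishing at
$h$ is a combination of simple roots vanishing at $h$. So $\ell-1$ simple roots
vanish at $h$, i.e., $h$ is a multiple of some $x_i$. The hyperplane is thus
$H_{v,i}$, which does not meet $C$.
\end{proof}

The rest of this section serves only to translate the theorem into the language
of GIT. A GIT class consists of all $\lambda\in\Lambda^{++}(\R)$ having a given
set $X^{ss}(\lambda)$ of $T$-semistable points. For the torus $T$, the
Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, which is also how
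semistability is defined for real $\lambda$ (cf.\ \cite{DH}), reads
\begin{equation}\label{HM}
y\in X^{ss}(\lambda)\iff
0\in\conv\{u\lambda: u\in W,\ uB\in\overline{Ty}\}.
\end{equation}
We test it on general points of Schubert varieties, in the spirit of
\cite[Lemma 2.1]{KaP} and \cite{Zh}.

\begin{lemma}\label{git}
Every GIT class of maximal dimension lies in the closure of a chamber.
\end{lemma}

\begin{proof}
Fix $w$ and $i$. Let $W_i$ be the stabilizer of $x_i$ in $W$, and let $v$ be the
longest element of $W_iw^{-1}$. The Bruhat interval $I=\{u\in W:u\le v\}$ then
satisfies $W_iI=I$. As $\overline{BvB/B}$ is irreducible, it has a point $y$
lying in all the open cells $uB^-B/B$, $u\in I$, where $B^-$ is the opposite
Borel subgroup. A one parameter subgroup of $T$ contracts such a cell to $uB$.
Hence the polytope in \eqref{HM} is $\Pi=\conv(I\lambda)$, which is
$W_i$-stable.

Since $\lambda$ is dominant, $(u\lambda)(x_i)$ weakly decreases as $u$ goes up
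in the Bruhat order. So evaluation at $x_i$ maps $\Pi$ onto the interval
$[\lambda(wx_i),\lambda(x_i)]$, and $\lambda(x_i)>0$. If a point of $\Pi$
vanishes at $x_i$, then its $W_i$-average lies in $\Pi\cap\R\omega_i$ and
vanishes at $x_i$, so it is $0$. Therefore
$$y\in X^{ss}(\lambda)\iff\lambda(wx_i)\le0 .$$
As $y$ does not depend on $\lambda$, each GIT class lies on one closed side of
each $H_{w,i}$. A class of maximal dimension meets some chamber, and hence lies
in its closure.
\end{proof}

\section{Finite differences of partition functions}\label{sec4}

The following proposition is the main step of the proof.

\begin{proposition}\label{key}
Let $C$ be an admissible cone, let $\Phi\subset R^+$, and let
$\gamma_1,\dots,\gamma_r\in C\cap\Gamma$, where $r\ge0$ and $r>|\Phi|-\ell$.
Then
$$D_{\gamma_1}\cdots D_{\gamma_r}\,p_\Phi=0\quad\text{on }Q\cap(C-Z_\Phi).$$
\end{proposition}

\begin{proof}
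Suppose first that $\Phi$ does not span $\Lambda(\R)$. Its span contains
$Z_\Phi$ and misses $C$, so it misses $C-Z_\Phi$. Thus $p_\Phi$ itself vanishes
on $Q\cap(C-Z_\Phi)$. This set is stable under adding the $\gamma_j$, and the
assertion follows.

Now let $\Phi$ span $\Lambda(\R)$, so that $r\ge1$, and put
$g=D_{\gamma_1}\cdots D_{\gamma_{r-1}}p_\Phi$. By \eqref{delete} and induction
on $|\Phi|$, for each $\alpha\in\Phi$,
\begin{equation}\label{step}
g(\eta)=g(\eta-\alpha),\quad\text{for all }
\eta\in Q\cap(C-Z_{\Phi\setminus\{\alpha\}}).
\end{equation}
Fix $\nu\in Q\cap(C-Z_\Phi)$. We must show that $g(\nu+\gamma_r)=g(\nu)$. Let
$\pi:\R^\Phi\to\Lambda(\R)$ be the linear map sending each basis vector
$e_\alpha$ to $\alpha$, and consider the convex set
$$U:=\{t\in\R^\Phi:\nu+\pi(t)\in C\}.$$
Tile $\R^\Phi$ by the closed cubes $K_m=m+[0,1]^\Phi$, $m\in\Z^\Phi$, and give
$K_m$ the label $g(\nu+\pi(m))$.

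We claim that all the cubes containing a given point $t\in U$ have the same
label. These cubes arise from one another by switching, one integral coordinate
$t_\alpha$ at a time, between $m_\alpha=t_\alpha$ and $m_\alpha=t_\alpha-1$. So
it is enough to compare $K_m$ with $K_{m-e_\alpha}$ when $t\in K_m$ and
$t_\alpha=m_\alpha$. In that case $\pi(t-m)\in Z_{\Phi\setminus\{\alpha\}}$, so
\eqref{step} applies to $\eta=\nu+\pi(m)$. This proves the claim.

The labels thus define a function on $U$. It is locally constant, because every
point near $t$ lies in a cube containing $t$. Since $U$ is connected, all the
cubes meeting $U$ have the same label.

By the choice of $\nu$, there is a point $t\in U\cap K_0$. By Lemma
\ref{lattice}, $\gamma_r=\pi(m)$ for some $m\in\Z^\Phi$, and
$t+m\in U\cap K_m$ because $\gamma_r\in C$. Comparing the labels of $K_0$ and
$K_m$, we get $g(\nu)=g(\nu+\gamma_r)$.
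\end{proof}

We also need Newton's interpolation formula, in the following form.

\begin{lemma}\label{newton}
Let $C\subset\Lambda(\R)$ be a nonempty open convex cone, and let $\Omega$ be a
subset of a coset of $\Gamma$ in $Q$ with $\Omega+(C\cap\Gamma)\subset\Omega$.
Suppose that $f:\Omega\to\Q$ satisfies $D_{\gamma_0}\cdots D_{\gamma_d}f=0$ for
all $\gamma_0,\dots,\gamma_d\in C\cap\Gamma$. Then $f$ is the restriction of a
polynomial of degree at most $d$ with rational coefficients.
\end{lemma}

\begin{proof}
The cone $C$ contains a basis $\beta_1,\dots,\beta_\ell$ of $\Gamma$: take a
primitive vector $\beta_1\in C\cap\Gamma$, complete it to a basis, and add a
large multiple of $\beta_1$ to the other vectors. We may assume that $\Omega$
contains a point $\nu_0$. For $a_i\in\Z_{\ge0}$, expanding
$\prod_i(1+D_{\beta_i})^{a_i}$ gives
$$f\Bigl(\nu_0+\sum_i a_i\beta_i\Bigr)=\sum_{j_1+\dots+j_\ell\le d}
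\binom{a_1}{j_1}\cdots\binom{a_\ell}{j_\ell}
\bigl(D_{\beta_1}^{j_1}\cdots D_{\beta_\ell}^{j_\ell}f\bigr)(\nu_0).$$
So $f$ agrees on $\nu_0+\sum\Z_{\ge0}\beta_i$ with a rational polynomial $F$ of
degree at most $d$. Now take any $\nu\in\Omega$ and put $\beta=\sum\beta_i$.
Expanding $(1+D_\beta)^k$ shows that $f(\nu+k\beta)$ is a polynomial in
$k\in\Z_{\ge0}$. It equals $F(\nu+k\beta)$ for all large $k$, and hence also for
$k=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{git}, we may assume that $C$ is a chamber. Put
$$d:=|R^+|-\ell=\dim X-\ell,\qquad
\Omega:=\overline\mu\cap\Lambda^+\cap(C-Z).$$
Then $\Omega+(C\cap\Gamma)\subset\Omega$. A small enough $\xi\in C$ is a
combination of the simple roots with coefficients in $[0,1]$, so it lies in
$Z$. Since $\overline C+\xi\subset C$, we get
$\overline C\cap\overline\mu\subset\Omega$.

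The set $\rho-Z=\sum_{\alpha\in R^+}[-\frac12,\frac12]\,\alpha$ is $W$-stable,
because $W$ permutes the positive roots up to sign. Hence, for
$\lambda\in\Omega$ and $w\in W$,
$$w(\lambda+\rho)-\rho\ \in\ wC+w(\rho-Z)-\rho\ =\ wC-Z .$$
Take $\gamma_0,\dots,\gamma_d\in C\cap\Gamma$. By \eqref{kostant}, for
$\lambda\in\Omega$,
$$(D_{\gamma_0}\cdots D_{\gamma_d}\,\mu_0)(\lambda)=\sum_{w\in W}\det(w)\,
(D_{w\gamma_0}\cdots D_{w\gamma_d}\,p)\bigl(w(\lambda+\rho)-\rho\bigr).$$
Here $w\gamma_j\in wC\cap\Gamma$, and $wC$ is admissible by Lemma
\ref{admissible}. So every term on the right vanishes by Proposition \ref{key}.
By Lemma \ref{newton}, $\mu_0$ agrees on $\Omega$, and in particular on
$\overline C\cap\overline\mu$, with a rational polynomial $f_{\overline\mu,C}$
of degree at most $d$. Finally, $0\in\overline C\cap\Gamma$, so
$f_{\Gamma,C}(0)=\mu_0(0)=1$.
\end{proof}

\begin{remark}\label{rem}
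(a) For a chamber $C$, the proof gives
$\mu_0(\lambda)=f_{\overline\mu,C}(\lambda)$ for every dominant
$\lambda\in\overline\mu$ in the open neighborhood $C-Z$ of $\overline C$.

(b) The classification of root systems enters only in checking that $\Gamma$ is
$W$-stable and satisfies \eqref{divide}. The proof applies unchanged to any
sublattice of finite index in $Q$ with these two properties.
\end{remark}

\section{An example: a wall for $\PGL_4$}\label{sec6}

Let $G=\PGL_4$, so that $\Gamma=Q$ and $\dim X-\ell=3$. Write weights as
$(\lambda_1,\dots,\lambda_4)$ with sum $0$, and put $s=\lambda_2+\lambda_3$. The
part of $\Lambda^{++}(\R)$ where $\lambda_2>0>\lambda_3$ is divided by the wall
$s=0$ into two chambers $C_\pm$, on which $\pm s>0$. The zonotope $Z$ contains
$$z_+=(0,1,1,-2)\quad\text{and}\quad z_-=(2,-1,-1,0),$$
each being a sum of two distinct positive roots. If $\lambda\in Q$ has
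$|s|\le1$, and both $\lambda_2$ and $\lambda_1-\lambda_2$ are large, then
$\lambda$ is dominant and $\lambda+z_\pm\in C_\pm$. By Remark \ref{rem}(a), the
polynomial $f_{Q,C_-}-f_{Q,C_+}$ vanishes at all such $\lambda$, and hence on
the three planes $s=-1,0,1$. Having degree at most $3$, it is a constant
multiple of $s-s^3$. This explains the form of the identity
$f_{Q,C_-}-f_{Q,C_+}=s-s^3$, which was found in \cite[Theorem 6.1]{KP} by
explicit computation.

\end{document}
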